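\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Global in time dispersion for stochastic kinetic transport\\ and chemotaxis with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
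We prove dispersion and Strichartz estimates on the whole time half-line for kinetic transport in dimension $d\ge3$, driven by a random force that is white in time and smooth, non-decaying and non-degenerate in space. Caustics rule out pathwise dispersion for such forces. We show that the Castella--Perthame estimate survives in the mean, in an optimal range of exponents, and that the noise improves its rate at large times. All non-endpoint homogeneous Strichartz estimates follow, with exponential moments. For the stochastic Othmer--Dunbar--Alt model in three dimensions we obtain unique solutions that, with high probability, exist for all times and scatter. This holds for data that are small in the critical norm, and for arbitrarily large data if the force is strong and of short range.

\smallskip
\noindent\textbf{Keywords:} stochastic kinetic transport, Strichartz estimates, caustics, chemotaxis, regularization by noise.

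\smallskip
\noindent\textbf{MSC 2020:} 35R60, 60H15, 35Q92.

\tableofcontents

\section{Introduction}

We study kinetic transport in a random environment, and a model of bacterial motion built on it. Let $(\beta^k)_{k\in\mathbb N}$ be independent Brownian motions and let $\sigma^k:\R^{2d}\to\R^d$. Between two tumbles a cell follows
\begin{equation}\label{sde}
dX_t=V_t\,dt,\qquad dV_t=\sum_k\sigma^k(X_t,V_t)\circ d\beta^k_t .
\end{equation}
We write $z=(x,v)$ and denote the flow of \eqref{sde} by $\Phi_{s,t}$. The associated transport equation has the propagator $U(t,s)F=F\circ\Phi_{s,t}^{-1}$, and we set $U(t)=U(t,0)$. Adding tumbles with a turning kernel $K(S)(x,v,v')$ gives the stochastic Othmer--Dunbar--Alt system
\begin{equation}\label{chemo}
\begin{gathered}
df+v\cdot\nabla_xf\,dt+\sum_k\dv_v(f\sigma^k\circ d\beta^k)=\int \big(K(S)f'-K^*(S)f\big)\,dv'\,dt,\\
S-\Delta S=\rho=\int f\,dv,\qquad f(0)=f_0,
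\end{gathered}
\end{equation}
where $f'=f(t,x,v')$ and $K^*$ is $K$ with $v$ and $v'$ exchanged.

Gess, Herr and Niesdroy \cite{GHN} introduced \eqref{chemo} and solved it for small data on bounded time intervals. They use pathwise dispersion, based on the hypothesis $|\det D_vX_{s,t}|\ge c|t-s|^d$ for $|t-s|\le\tau$. To reach a prescribed time they need $\tau$ to be deterministic, and they verify this for classes of affine coefficients. Two questions remain. Does a typical random force destroy dispersion, preserve it or improve it? And what happens to solutions of \eqref{chemo} on $[0,\infty)$, in particular to large ones?

We answer both questions for the following class of forces. Throughout, $\ell(\cdot)=\min(1,|\cdot|)$.

\begin{ass}\label{ass:noise}
Let $d\ge3$.
\begin{enumerate}
\item[(a)] The $\sigma^k$ are smooth, and $\sup_z\sum_k|D^\alpha\sigma^k(z)|^2<\infty$ for every $\alpha$. Moreover, $\dv_v\sigma^k=0$ and $\sum_k(\sigma^k\cdot\nabla_v)\sigma^k=0$.
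\item[(b)] There is $c>0$ such that for all $z,z'\in\R^{2d}$ and $\xi,\eta\in\R^d$
\begin{equation}\label{ell}
\sum_k\big|\xi\cdot\sigma^k(z)+\eta\cdot(\sigma^k(z')-\sigma^k(z))\big|^2\ge c\big(|\xi|^2+\ell(x'-x)^2|\eta|^2\big).
\end{equation}
\end{enumerate}
\end{ass}

The two identities in (a) are automatic if the force depends only on $x$. Condition (b) says that cells at different positions feel different forces. We assume neither smallness, nor decay, nor translation invariance. Mollified space-time white noise and its gradient are admissible, see Example \ref{ex}.

\begin{thm}[Dispersion]\label{thm:disp}
Let Assumption \ref{ass:noise} hold and let $1\le q<p<2q$.
\begin{enumerate}
\item If $\frac1m>\frac1q-\frac1p$, then for all $t>0$
\begin{equation}\label{disp}
\|U(t)F\|_{L^m_\omega L^p_xL^q_v}\le Ct^{-d(\frac1q-\frac1p)}\|F\|_{L^q_xL^p_v}.
\end{equation}
\item For all $t\ge1$,
\begin{equation}\label{enh}
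\|U(t)F\|_{L^p_\omega L^p_xL^q_v}\le Ct^{-\frac{3d}2(\frac1q-\frac1p)}\|F\|_{L^q_{x,v}}+Ce^{-ct}\|F\|_{L^q_xL^p_v}.
\end{equation}
\end{enumerate}
\end{thm}

The conditions on $p$ and $m$ in \eqref{disp} are sharp, and so is the rate in \eqref{enh}; see Section \ref{sec:ex}. Thus the noise destroys pathwise dispersion, preserves the free rate in the mean, and improves that rate for localized data. The range in \eqref{disp} is large enough to recover every non-endpoint Strichartz estimate.

\begin{thm}[Strichartz estimates]\label{thm:str}
Let Assumption \ref{ass:noise} hold, and let $a<r<\infty$, $\frac1p=\frac1a-\frac1{rd}$ and $\frac1q=\frac1a+\frac1{rd}\le1$. There is $c>0$ such that for all $F\neq0$ in $L^a(\R^{2d})$
\[
\E\exp\Big(c\,\|F\|_{L^a}^{-r}\int_0^\infty\|U(t)F\|_{L^p_xL^q_v}^r\,dt\Big)\le2 .
\]
\end{thm}

For the nonlinear problem we take $d=3$ and impose the following conditions.

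\begin{ass}\label{ass:K}
The kernel $K(S)\ge0$ is defined for $S\in W^{1,6}\cap W^{1,\infty}$ and vanishes for $|v-v'|>R_0$. It satisfies $\|K(S)-K(\tilde S)\|_{L^\infty}\le C\|S-\tilde S\|_{W^{1,\infty}}$. There is a bounded set $\cV\subset\R^3$ such that
\[
\|K(S)\|_{L^6(\R^3\times\cV\times\cV)}\le C\|S\|_{W^{1,6}},\qquad
K(S)\le C(|S|+|\nabla S|)(x)\ \text{ for }(v,v')\notin\cV\times\cV .
\]
\end{ass}

This covers the kernels of \cite[Theorem 3]{BCGP} and \cite{GHN} whenever they are autonomous and Lipschitz in $S$. It also covers kernels such as $((v-v')\cdot\nabla S)_+\1_{|v-v'|\le1}$, for which cells tumble at every velocity.

For $\nu>0$ we consider the coefficients
\[
\sigma^k_\nu(x,v)=\sqrt\nu\,\sigma^k(\nu x,v),
\]
which have intensity $\nu$ and correlation length $1/\nu$. Let $Q$ run through the unit lattice cubes in velocity space, and put $\|F\|_*=\sum_Q\|F\1_Q\|_{L^{3/2}_{x,v}}$. For bounded velocity support this is equivalent to the scaling-critical norm $\|F\|_{L^{3/2}}$.

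\begin{thm}[Chemotaxis]\label{thm:main}
Let $d=3$ and let Assumptions \ref{ass:noise} and \ref{ass:K} hold. Let $f_0\ge0$ with $\la z\ra^7f_0\in L^\infty$. For each $\nu>0$, the system \eqref{chemo} with coefficients $\sigma^k_\nu$ has a unique maximal mild solution, which is adapted and nonnegative. Let $\Omega_\nu$ be the event that it exists on $[0,\infty)$ and that $\|f(t)-U(t)f_\infty\|_{L^{3/2}}\to0$ as $t\to\infty$ for some $f_\infty\in L^{3/2}$. Then
\begin{enumerate}
\item $\P(\Omega_\nu)\ge1-C\|f_0\|_*$, with $C$ independent of $\nu$ and $f_0$;
\item $\P(\Omega_\nu)\to1$ as $\nu\to\infty$, whatever the size of $f_0$.
\end{enumerate}
\end{thm}

The proofs face three difficulties. First, the Jacobian $\det D_vX_t$ vanishes at caustics, so the usual change of variables is unavailable. We estimate the probability that two cells meet instead. The resulting $L^2$ bound diverges only logarithmically at a caustic, and for $p<2q$ this is offset by the small probability of being close to one.

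Second, the motion of two cells is degenerate exactly where they meet. Hardy's inequality and a Morawetz-type multiplier show that little energy stays in this region. This yields the decay of a uniformly elliptic Kolmogorov equation, up to an exponentially small error.

Third, an estimate in the mean cannot be inserted path by path into the $TT^*$ argument. We use adapted test functions, together with a weighted H\"older inequality that exploits the independence of the future noise.

\begin{remark}
The condition $d\ge3$ is used twice: in Hardy's inequality, and in the number of moments needed for Theorem \ref{thm:str}. We do not treat $d=2$. Forces with finitely many bounded modes do not satisfy \eqref{ell}, so our class does not contain those of \cite{GHN}. Theorem \ref{thm:main} is restricted to $d=3$ and asks for more regularity of $f_0$ than \cite{GHN}, although its first bound involves only the critical norm.
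\end{remark}

\subsection{Comments on the literature}
The deterministic model goes back to \cite{ODA}. For free transport, dispersion and Strichartz estimates are due to Castella and Perthame \cite{CP}; see \cite{KT,O} for the full range and \cite{BBGL} for the failure of the endpoint $r=a$. Bournaveas, Calvez, Guti\'errez and Perthame \cite{BCGP} used them to prove global existence in $d=3$ for small data in $L^{3/2}$. We know of no large-data result for their full class of kernels without noise. In the plane, solutions with large mass can blow up \cite{BC}.

The closest work is \cite{GHN}, whose Strichartz constants depend on the length of the time interval. Stochastic kinetic transport also appears in the work of Punshon-Smith and Smith on the Boltzmann equation \cite{PS}. Suppression of blow-up by mixing or by transport noise is known for the parabolic Keller--Segel equation \cite{KX,FGL,KoT}. There the mechanism is enhanced dissipation, whereas \eqref{chemo} has no diffusion.

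Several ingredients are borrowed. The two-point motion is a classical tool for stochastic flows \cite{BS,DKK}. Our multiplier is a variant of that of Lions and Perthame \cite{LP}. Lemma \ref{lem:unif} is a known bound \cite{PP,LaP}, and the comparison with constant coefficients goes back to \cite{PP}; we include a proof to track the constants. Adapted test functions were used for white noise dispersion by de Bouard and Debussche \cite{dBD}. The divergence of intensity moments at random caustics \cite{Berry} and the spreading rate $t^{3/2}$ (see \cite{HKOS}) are familiar in physics.

\subsection{Structure of the paper}
Section \ref{sec:prel} collects standard bounds on the flow. Section \ref{sec:lin} treats the two-point motion and proves Theorems \ref{thm:disp} and \ref{thm:str}. Section \ref{sec:ex} gives examples and shows sharpness. Section \ref{sec:chemo} proves Theorem \ref{thm:main}.

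\section{Notation and preliminaries}\label{sec:prel}

Constants $c,C,N>0$ may change from line to line. They never depend on $t$ or on the initial points. We write $\fe(t)$ for any function of the form $t^{-N}e^{-ct}$, so that $\fe(t)$ absorbs powers of $t$ and of $|\log t|$.

Under Assumption \ref{ass:noise}, the maps $\Phi_t=\Phi_{0,t}=(X_t,V_t)$ are smooth volume-preserving diffeomorphisms \cite[Chapter 4]{Ku}. Hence $U(t,s)$ preserves all $L^a_{x,v}$ norms and commutes with $F\mapsto|F|^\theta$. The family $(U(s+t,s))_{t\ge0}$ is independent of $\mathcal F_s$ and has the law of $(U(t))_{t\ge0}$. Estimates for deterministic $F$ therefore apply conditionally to $\mathcal F_s$-measurable $F$. We set
\[
\cR_t(z)=t^{-1/2}\sup_{s\le t}|V_s(z)-v|,\qquad M_t(z)=\sup_{|z'-z|\le1}\big(|D\Phi_t(z')|+|D^2\Phi_t(z')|\big).
\]

\begin{lem}\label{lem:flow}
The following hold uniformly in $z$, for all $j\ge1$.
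\begin{enumerate}
\item $\P(\cR_t(z)\ge R)\le Ce^{-cR^2}$ and $\E M_t(z)\le Ce^{Ct}$.
\item $\E\sup_{s\le t,\,|z'-z|\le1}|D_vV_s(z')-I|^j\le C_jt^{j/2}$ for $t\le1$.
\item Almost surely, $\sup_{t\le T}|V_t(z)-v|\le C(\omega,T)\la z\ra^{1/2}$ for all $z$ and $T$. In particular,
\[
\Gamma(T):=\sup_{t\le T}\sup_z\max\Big(\frac{\la\Phi_t(z)\ra}{\la z\ra},\frac{\la z\ra}{\la\Phi_t(z)\ra}\Big)<\infty .
\]
\item $|\Phi_t(z')-\Phi_t(z)|\ge M_t(z)^{1-2d}\ell(z'-z)$ for all $z'$.
\end{enumerate}
\end{lem}

\begin{proof}
There is no It\^o correction, so $V_t-v$ is a martingale with quadratic variation at most $Ct$. This gives the tail bound for $\cR_t$.

The derivatives of $\Phi_t$ solve a triangular system of linear equations with bounded coefficients. By the inequalities of Burkholder--Davis--Gundy and Gronwall, their $j$-th moments are at most $C_je^{C_jt}$, also with a supremum in time. For $t\le1$, the $j$-th moments of $V_s-v$ and its derivatives, with a supremum over $s\le t$, are at most $C_jt^{j/2}$. Sobolev's embedding on unit balls gives (1) and (2). The Borel--Cantelli lemma on a lattice of balls gives (3).

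Since $\det D\Phi_t=1$, we have $|(D\Phi_t)^{-1}|\le M_t(z)^{2d-1}$ on the unit ball around $z$. Pulling back the segment from $\Phi_t(z)$ to $\Phi_t(z')$ gives (4).
\end{proof}

\section{Dispersion and Strichartz estimates for stochastic kinetic transport}\label{sec:lin}

\subsection{The two-point motion}
For two initial points $z$ and $z'=z+\zeta$, with $\zeta=(y,u)$, put $\zeta_t=(y_t,u_t)=\Phi_t(z')-\Phi_t(z)$. The pair $(\Phi_t(z),\zeta_t)$ is a diffusion on $\R^{4d}$. Its Fokker--Planck equation is
\begin{equation}\label{FP}
\partial_tg+v\cdot\nabla_xg+u\cdot\nabla_yg=\dv(B\nabla g)
\end{equation}
with $B=A$. Here $\nabla$ and $\dv$ act on $(v,u)$, and $2A$ is the matrix of the quadratic form on the left of \eqref{ell}. Thus
\begin{equation}\label{Abounds}
c\big(|\xi|^2+\ell(y)^2|\eta|^2\big)\le A(\xi,\eta)\cdot(\xi,\eta)\le C\big(|\xi|^2+\ell(\zeta)^2|\eta|^2\big).
\end{equation}

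We also use \eqref{FP} with smooth, symmetric, uniformly elliptic matrices $B$ that are bounded together with their derivatives. In all cases the solution operator $P^B_t$ is a positive contraction on each $L^p$. It preserves the Schwartz class, so the computations below may be done for Schwartz data. After the reflection $(v,u)\mapsto(-v,-u)$, its adjoint has the same form and satisfies the same assumptions. The energy identity reads
\begin{equation}\label{energy}
\|g(T)\|_2^2+2\int_0^T\!\!\int B\nabla g\cdot\nabla g=\|g(0)\|_2^2 .
\end{equation}

\begin{lem}\label{lem:unif}
If $\lambda I\le B\le\Lambda I$, then $\|P^B_t\|_{L^1\to L^2}\le C(\Lambda/\lambda)^{2d}(\lambda t^2)^{-d}$. By duality, $\|P^B_{2t}\|_{L^1\to L^\infty}$ is bounded by the square of this quantity.
\end{lem}

\begin{proof}
Let $\kappa=\Lambda/\lambda$, $g=P_t^Bg_0$ and $h=P_t^{\lambda I}g_0$. Kolmogorov's explicit kernel gives $\|h(T)\|_2^2\le C(\lambda T^2)^{-2d}\|g_0\|_1^2$. The difference $g-h$ solves the equation of $h$ with source $\dv((B-\lambda)\nabla g)$. Its energy estimate and \eqref{energy} give
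\[
\|(g-h)(T)\|_2^2\le\frac1{2\lambda}\int_0^T\|(B-\lambda)\nabla g\|_2^2\le\frac\kappa4\big(\|g_0\|_2^2-\|g(T)\|_2^2\big).
\]
With $\theta=\kappa/(\kappa+2)$ it follows that
\[
\|g(T)\|_2^2\le\theta\|g_0\|_2^2+C(1-\theta)(\lambda T^2)^{-2d}\|g_0\|_1^2 .
\]
Apply this on $[(1-\epsilon)t,t]$ with $\epsilon=c/\kappa$, where $c$ is chosen so that $\theta(1-\epsilon)^{-4d}\le(1+\theta)/2$. For any $t_0$, the finite quantity $L=\sup_{t\le t_0}t^{4d}\|g(t)\|_2^2$ then satisfies
\[
L\le\tfrac{1+\theta}2L+C(1-\theta)\lambda^{-2d}\kappa^{4d}\|g_0\|_1^2 ,
\]
and the claim follows.
\end{proof}

Fix a smooth function $\psi(y)\ge0$ that equals $1$ for $|y|\le\frac12$ and vanishes for $|y|\ge1$. The matrix $\tilde A=A+\psi I$ is uniformly elliptic.

\begin{lem}[Local energy decay]\label{lem:loc}
Let $B=A$ or $B=\tilde A$, and let $g=P^B_tg_0$. Then
\[
\int_0^\infty\!\!\int_{|y|\le2}\la u\ra g^2\le C\|g_0\|_2^2 .
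\]
\end{lem}

\begin{proof}
Let $B=A$. With $b=\ell(u)$, put
\[
\fm=\frac{y\cdot u}{|u|(|y|^2+b^2)^{1/2}},\qquad w_0=\frac{\ell(y)^2}{|u|^2},\qquad w_1=\frac{|u|\,b^2}{(|y|^2+b^2)^{3/2}},\qquad w=w_0+w_1 .
\]
Then $|\fm|\le1$, $|\nabla_u\fm|\le C/|u|$ and $u\cdot\nabla_y\fm\ge w_1$. Distinguishing the cases $|u|\ge1$, $|y|\le|u|\le1$ and $|u|\le\ell(y)$, we find
\[
\la u\ra\1_{|y|\le2}\le Cw .
\]
Since $\ell(\zeta)^2\le\ell(y)^2+|u|^2\1_{|y|\le1}$, this and \eqref{Abounds} give $A\nabla\fm\cdot\nabla\fm\le C\ell(\zeta)^2|u|^{-2}\le Cw$.

Let $W=\int_0^T\!\int wg^2$, which is finite because $d\ge3$. Hardy's inequality in $u$, \eqref{Abounds} and \eqref{energy} give $\int_0^T\!\int w_0g^2\le C\|g_0\|_2^2$. Moreover,
\[
\frac d{dt}\int\fm g^2=\int(u\cdot\nabla_y\fm)g^2-2\int\fm\,A\nabla g\cdot\nabla g-2\int g\,A\nabla g\cdot\nabla\fm .
\]
Integrating in time and using Cauchy--Schwarz, we obtain $W\le C\|g_0\|_2^2+C\|g_0\|_2W^{1/2}$. This proves the claim. For $B=\tilde A$, replace $\ell(y)$ and $\ell(\zeta)$ by $1$ in $w_0$ and in \eqref{Abounds}.
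\end{proof}

\begin{lem}\label{lem:decay}
For all $t>0$, $\|P^A_tg_0\|_2\le Ct^{-2d}\|g_0\|_1+Ce^{-ct}\|g_0\|_2$.
\end{lem}

\begin{proof}
Let $g=P_t^Ag_0$, $n\in\mathbb N$ and $T\ge2n$. Cut $[0,T]$ into $n$ intervals of equal length. By Lemma \ref{lem:loc}, one of them, $I=[s_0,s_0+T/n]$, satisfies
\[
\int_I\int_{|y|\le2}\la u\ra g^2\le Cn^{-1}\|g_0\|_2^2 .
\]
Choose $s_1$ in the second half of $I$ with $\int_{|y|\le2}g(s_1)^2\le Cn^{-1}\|g_0\|_2^2$.

Let $\chi(y)\in[0,1]$ be smooth, equal to $0$ for $|y|\le1$ and to $1$ for $|y|\ge2$. Then $\chi g$ solves \eqref{FP} with $B=\tilde A$ and source $(u\cdot\nabla\chi)g$. Put $h(s)=P^{\tilde A}_{s-s_0}(\chi g(s_0))$. The energy estimate, Cauchy--Schwarz, and Lemma \ref{lem:loc} for both $g$ and $h$ give
\[
\|(\chi g-h)(s_1)\|_2^2\le C\int_I\int_{|y|\le2}|u|\,|g|\,(|g|+|h|)\le Cn^{-1/2}\|g_0\|_2^2 .
\]
Bounding $h(s_1)$ by Lemma \ref{lem:unif}, we get
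\[
\|g(T)\|_2\le\|g(s_1)\|_2\le Cn^{-1/4}\|g_0\|_2+C(T/n)^{-2d}\|g_0\|_1 .
\]
Fix $n$ so that $Cn^{-1/4}\le\epsilon:=2^{-2d-1}$.

Now iterate backwards from $t$ with steps $T_j=\max(2n,2^{-j-2}t)$, for $0\le j<j_0=\lfloor t/(4n)\rfloor$. Their total length is at most $t$. Therefore
\[
\|g(t)\|_2\le\epsilon^{j_0}\|g_0\|_2+C\sum_{j\ge0}\epsilon^j(2^{-j-2}t)^{-2d}\|g_0\|_1 ,
\]
which is the claim.
\end{proof}

\begin{lem}\label{lem:smooth}
For $0<t\le1$ and $\zeta\ne0$, the law of $(\Phi_t(z),\zeta_t)$ has a density whose $L^2$ norm is at most $Ct^{-N}\ell(\zeta)^{-d}$.
\end{lem}

\begin{proof}
Write $\ell=\ell(\zeta)$. For $j\ge0$, let $\delta=2^{-j}t$ and $G_j=\{\sup_{s\le\delta}|u_s-u|\le\ell/12\}$. These events increase with $j$. As long as $s\le\delta$ and $|u_s-u|\le\ell/12$, we have $\ell(\zeta_s)\le3\ell$. The quadratic variation of the martingale $u_s$ then grows at rate at most $C\ell^2$. Hence $\P(G_j^c)\le Ce^{-c2^j}$.

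The number $L=\max(|y|,|y+\delta u|)$ is at least $\delta|u|/2$ and at least $\delta|\zeta|/3$. Thus $|y+su|\ge L/2\ge\delta\ell/6$ on a deterministic interval $I\subset[0,\delta]$ of length $\delta/4$. On $G_j$, the process therefore spends all of $I$ in the set
\[
O=\{(z',\zeta'):\ |y'|\ge\delta\ell/12,\ \ell(\zeta')\le3\ell\}.
\]

Pass to the variables $(z',\zeta'/\ell)$. The equation keeps the form \eqref{FP}, and by \eqref{Abounds} its matrix lies between $c\delta^2I$ and $CI$ on a neighbourhood of $O$. A convex combination with the identity extends this matrix to all of $\R^{4d}$ with the same bounds. The original and the modified diffusion have the same law until they leave $O$.

By Lemma \ref{lem:unif}, the paths that stay in $O$ during $I$ contribute, at the end of $I$, a density at most $C\delta^{-N}\ell^{-2d}$ in the original variables. This bound persists up to time $t$, since $P^A$ is a contraction on $L^\infty$. The paths in $G_j\setminus G_{j-1}$, with $G_{-1}=\emptyset$, thus contribute a density whose squared $L^2$ norm is at most $C(2^{-j}t)^{-N}\ell^{-2d}e^{-c2^j}$. Sum the norms over $j$.
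\end{proof}

\begin{prop}[Two-point bound]\label{prop:two}
Let $a_t(\zeta)=t^{-2d}+\fe(t)\ell(\zeta)^{-d}$. For all $t>0$, $R\ge1$, $\zeta\ne0$ and Borel functions $\varphi\ge0$,
\begin{equation}\label{two}
\E\big[\1_{\cR_t(z)\le R}\,\varphi(\zeta_t)\big]\le CR^{2d}t^{2d}a_t(\zeta)\int_{\R^{2d}}\varphi(\zeta')a_t(\zeta')\,d\zeta' .
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:decay} and \ref{lem:smooth}, the transition density at time $t/2$ from $(z,\zeta)$ has $L^2$ norm at most $Ca_t(\zeta)$. The same holds for the adjoint process. By Chapman--Kolmogorov and Cauchy--Schwarz, the density at time $t$ at the point $(z'',\zeta')$ is at most $Ca_t(\zeta)a_t(\zeta')$. On $\{\cR_t(z)\le R\}$ we have $|V_t-v|\le Rt^{1/2}$ and $|X_t-x-tv|\le Rt^{3/2}$. This confines $z''$ to a set of volume $CR^{2d}t^{2d}$.
\end{proof}

\subsection{Dispersion estimates}
Fix $t>0$ and $x_0\in\R^d$. We abbreviate $X(v)=X_t(x_0,v)$, $J(v)=D_vX(v)$, $\cR(v)=\cR_t(x_0,v)$ and $M(v)=M_t(x_0,v)$. We first quantify how close $v$ is to a caustic. For $n\ge1$ let
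\[
\lambda_n=(1+t^{-N_0})e^{C_0t+n},\qquad H_n(v)=\{\cR(v)\le n,\ M(v)\le\lambda_n,\ |J(v)^{-1}|\le\lambda_n\}.
\]

\begin{lem}\label{lem:caustic}
If $N_0$ and $C_0$ are large enough, then
\[
\P(H_n(v)^c)\le Ce^{-cn},\qquad \E\big[\1_{H_n(v)}|\det J(v)|^{-1}\big]\le Cn^C\fe(t).
\]
\end{lem}

\begin{proof}
We claim that for $\lambda\ge1$, $b>0$ and every unit vector $\theta$,
\begin{equation}\label{smallball}
\P(\cR\le n,\ M\le\lambda,\ |J\theta|<b)\le Cn^{2d}\fe(t)\,b^d\log(2\lambda).
\end{equation}
Take $\zeta=(0,\epsilon\theta)$. On the event in question, Lemma \ref{lem:flow}(4) shows that for all small $\epsilon$ the point $\zeta_t$ lies in
\[
\{|y'|\le\epsilon b,\ \epsilon\lambda^{1-2d}\le|\zeta'|\le\epsilon\lambda\}.
\]
This set has volume $O(\epsilon^{2d})$, and the integral of $\ell^{-d}$ over it is at most $C(\epsilon b)^d\log(2\lambda)$. Since $a_t(\zeta)=t^{-2d}+\fe(t)\epsilon^{-d}$, the claim follows from \eqref{two} and Fatou's lemma as $\epsilon\to0$.

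Put $\mu=\lambda_n^{1/(2d)}$. For large $C_0$, Lemma \ref{lem:flow}(1) gives $\P(\cR>n)+\P(M>\mu)\le Ce^{-cn}$. If $M\le\mu$ and $J$ has a singular value below $1/\lambda_n$, then $|J\theta|<2/\lambda_n$ on a spherical cap of measure $c(\lambda_n\mu)^{1-d}$. Integrating \eqref{smallball} over $\theta$ bounds the probability of this event, intersected with $\{\cR\le n\}$, by
\[
Cn^{2d}\fe(t)(\lambda_n\mu)^{d-1}\lambda_n^{-d}\log(2\mu)\le Cn^{2d}\fe(t)\lambda_n^{-1/2}.
\]
For large $N_0$ this is at most $Ce^{-cn}$, which proves the first bound.

For the second, recall that $|\det J|^{-1}$ is the mean of $|J\theta|^{-d}$ over the unit sphere. On $H_n$ we have $\lambda_n^{-1}\le|J\theta|\le\lambda_n$. Summing \eqref{smallball} over dyadic $b$ in this range gives $Cn^{2d}\fe(t)\log^2(2\lambda_n)\le Cn^C\fe(t)$.
\end{proof}

\begin{prop}\label{prop:point}
Let $1<p<2$ and $0\le g\in C_c(\R^d)$. The push-forward $\rho=X_\#(g\,dv)$ is almost surely absolutely continuous, and
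\begin{align*}
\|\rho\|_{L^p_{\omega,x}}&\le Ct^{-d/p'}\|g\|_p&&(t>0),\\
\|\rho\|_{L^p_{\omega,x}}&\le Ct^{-3d/(2p')}\|g\|_1+Ce^{-ct}\|g\|_p&&(t\ge1).
\end{align*}
\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{Decomposition.} For $t\ge1$ let $H_0(v)=\emptyset$. For $t<1$ let
\[
H_0(v)=\Big\{\sup_{|w-v|\le1}|J(w)-tI|\le t/2,\ \ |X(v)-x_0-tv|\le t/2\Big\}.
\]
In the latter case, Lemma \ref{lem:flow} gives $\P(H_0(v)^c)\le C_jt^j$ for every $j$. Put
\[
E_n(v)=H_n(v)\setminus\bigcup_{i<n}H_i(v),\qquad \rho_n=X_\#(g\1_{E_n}dv).
\]
By Lemma \ref{lem:caustic} and Fubini's theorem, $\rho=\sum_{n\ge0}\rho_n$ almost surely. Each $\rho_n$ is absolutely continuous, because $J$ is invertible on $E_n$. For $n\ge1$ and every $j$,
\begin{equation}\label{pin}
\pi_n:=\sup_v\P(E_n(v))\le C_je^{-cn}\min(1,t)^j .
\end{equation}

If $H_0(v)$ and $H_0(w)$ both occur and $X(v)=X(w)$, then $|v-w|\le1$, and hence $v=w$. The change of variables formula gives $\|\rho_0\|_p\le Ct^{-d/p'}\|g\|_p$.

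\textbf{Step 2:} \emph{The density seen by one cell.} Let $n\ge1$. With $\epsilon\to0$ along a fixed sequence, set
\[
D_n(v)=\liminf_{\epsilon\to0}\frac1{|B_\epsilon|}\int g(w)\1_{E_n(w)}\1_{|X(w)-X(v)|\le\epsilon}\,dw .
\]
By Lebesgue's differentiation theorem and the absolute continuity of $\rho_n$,
\[
\|\rho_n\|_p^p=\int g(v)\1_{E_n(v)}D_n(v)^{p-1}\,dv .
\]
Since $p-1<1$, H\"older's inequality on $\Omega$ gives
\begin{equation}\label{jensen}
\E\|\rho_n\|_p^p\le\pi_n^{2-p}\int g(v)\big(\E[\1_{E_n(v)}D_n(v)]\big)^{p-1}dv .
\end{equation}

Suppose that $E_n(v)$ occurs, and put $r_n=\lambda_n^{-2}/2$. For $|w-v|\le r_n$ we have $|J(w)-J(v)|\le1/(2\lambda_n)$, so that $|X(w)-X(v)|\ge|w-v|/(2\lambda_n)$. As $g$ is continuous, these $w$ contribute at most $g(v)|\det J(v)|^{-1}$ to $D_n(v)$.

Now let $|w-v|>r_n$, and consider the two-point motion starting from $(x_0,v)$ and $(x_0,w)$. If $E_n(v)$ and $E_n(w)$ occur and $|y_t|\le\epsilon\le t^{3/2}$, then
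\[
|w-v|\le3n\sqrt t,\qquad |u_t|\le5n\sqrt t,\qquad |\zeta_t|\ge\lambda_n^{1-2d}r_n .
\]
The last bound is Lemma \ref{lem:flow}(4). The integral of $a_t$ over this set of values of $\zeta_t$ is at most
\[
C\epsilon^d\Big[t^{-2d}(n\sqrt t)^d+\fe(t)\big((n\sqrt t)^d+\log(2\lambda_n)\big)\Big]\le C\epsilon^dn^C\big(t^{-3d/2}+\fe(t)\big).
\]
Combining \eqref{two}, Fatou's lemma and Lemma \ref{lem:caustic}, we obtain
\[
\E[\1_{E_n(v)}D_n(v)]\le Cn^C\big(\fe(t)g+\kappa_1*g+\kappa_2*g\big)(v),
\]
where
\[
\kappa_1(u)=t^{-3d/2}\1_{|u|\le3n\sqrt t},\qquad \kappa_2(u)=\fe(t)\ell(u)^{-d}\1_{r_n\le|u|\le3n\sqrt t}.
\]

\textbf{Step 3:} \emph{Summation.} We have $\|\kappa_1\|_\infty=t^{-3d/2}$, $\|\kappa_1\|_1\le Cn^dt^{-d}$ and $\|\kappa_2\|_1\le Cn^C\fe(t)$. For any $\kappa\ge0$, the integral $\int g(\kappa*g)^{p-1}$ is bounded both by $\|\kappa\|_1^{p-1}\|g\|_p^p$ and by $\|\kappa\|_\infty^{p-1}\|g\|_1^p$. Hence \eqref{jensen} yields
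\[
\|\rho_n\|_{L^p_{\omega,x}}\le Cn^C\pi_n^{\frac{2-p}p}\Big[\min\big(t^{-d/p'}\|g\|_p,\ t^{-3d/(2p')}\|g\|_1\big)+\fe(t)\|g\|_p\Big].
\]
By \eqref{pin} this is summable in $n$. For $t<1$, the factor $t^j$ in \eqref{pin} cancels the singularity of $\fe(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disp}]
Replacing $F$ by $|F|^q$ reduces the theorem to $q=1$, $F\ge0$, $1<p<2$ and $m<p'$. By density we may assume $F\in C_c$. The function $\int U(t)F\,dv$ is the integral over $x_0$ of the measures in Proposition \ref{prop:point} with $g=F(x_0,\cdot)$. Minkowski's inequality gives \eqref{enh}, as well as \eqref{disp} for $m=p$.

The linear map $F\mapsto\int U(t)F\,dv$ is also a contraction from $L^1_xL^1_v$ to $L^\infty_\omega L^1_x$. Interpolate this with the bound just proved, at an exponent $p_1\in(p,2)$, using the Riesz--Thorin theorem for mixed norms \cite{BP}. This gives \eqref{disp} with $m=p'(p_1-1)$, which tends to $p'$ as $p_1\to2$.
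\end{proof}

\subsection{Strichartz estimates}
We begin with the inhomogeneous estimate. Write $\mathcal IF(t)=\int_0^tU(t,s)F(s)\,ds$. Time norms are taken over $[0,\infty)$.

\begin{lem}\label{lem:inh}
Let $1\le q<p<2q$ and $\gamma=d(\frac1q-\frac1p)<1$. Let $1<r_1<r<d/\gamma$ satisfy $\frac1{r_1}=1+\frac1r-\gamma$. For every progressively measurable $F$,
\[
\E\|\mathcal IF\|^r_{L^r_tL^p_xL^q_v}\le C\,\E\|F\|^r_{L^{r_1}_tL^q_xL^p_v}.
\]
\end{lem}

\begin{proof}
Fix $t$ and choose $m\in(r,d/\gamma)$. For $s<t$ put
\[
G(s)=\|U(t,s)F(s)\|_{L^p_xL^q_v},\qquad w(s)=(t-s)^{-\gamma}\|F(s)\|_{L^q_xL^p_v},\qquad W(s)=\int_0^sw .
\]
The processes $w$ and $W$ are adapted, and \eqref{disp} gives $\E[G(s)^m\mid\mathcal F_s]\le Cw(s)^m$. Hence
\[
Y=\int_0^tG^mw^{1-m}W^{r-1}\,ds\quad\text{satisfies}\quad \E Y\le C\,\E\int_0^twW^{r-1}\,ds\le C\,\E W(t)^r ,
\]
where the integrand of $Y$ is taken to be $0$ when $w=0$. By H\"older's inequality in $s$,
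\[
\int_0^tG\,ds\le Y^{\frac1m}\Big(\int_0^twW^{-\frac{r-1}{m-1}}\,ds\Big)^{1-\frac1m}\le CY^{\frac1m}W(t)^{1-\frac rm}.
\]
H\"older's inequality on $\Omega$ now gives $\E(\int_0^tG)^r\le C\,\E W(t)^r$. Integrate this in $t$ and apply the Hardy--Littlewood--Sobolev inequality path by path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:str}]
As in \cite{KT}, replacing $F$ by $|F|^{a/2}$ reduces the claim to $a=2$ and $F\ge0$. We may assume that $\|F\|_2=1$ and that $F$ is bounded with compact support. Then $q=p'$ and $\gamma=2/r$. Since $r>2$ and $d\ge3$, we have $p<3<2q$ and $r<d/\gamma$. Thus Lemma \ref{lem:inh} applies with $r_1=r'$.

Let $f(t)=U(t)F$ and $Z(t)=\int_0^t\|f\|^r_{L^p_xL^q_v}$. For $L>0$ let $\tau=\inf\{t:Z(t)\ge L\}$. The function
\[
\phi=\1_{t<\tau}\,\|f\|_{L^p_xL^q_v}^{r-p}\,\|f\|_{L^q_v}^{p-q}\,f^{q-1}
\]
is progressively measurable. It satisfies
\[
\int_0^\infty\la f,\phi\ra\,dt=Z(\tau),\qquad \|\phi\|_{L^{r'}_tL^q_xL^p_v}=Z(\tau)^{1/r'} .
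\]
Since $U(t)$ is unitary on $L^2$,
\[
Z(\tau)^2\le\Big\|\int_0^\infty U(t)^{-1}\phi(t)\,dt\Big\|_2^2=2\int_0^\infty\la\phi,\mathcal I\phi\ra\,dt\le2Z(\tau)^{1/r'}\|\mathcal I\phi\|_{L^r_tL^p_xL^q_v}.
\]
Lemma \ref{lem:inh} gives $\E Z(\tau)^{r+1}\le C\,\E Z(\tau)^{r-1}$. As $Z(\tau)\le L$, H\"older's inequality yields $\E Z(\tau)\le C$. Letting $L\to\infty$, we get $\E Z(\infty)\le C$.

Since $\|f(t)\|_2=1$, the same bound applied from time $t$ gives $\E[Z(\infty)-Z(t)\mid\mathcal F_t]\le C$. We conclude with Khas'minskii's argument. Write $Z(\infty)^j$ as $j!$ times an integral over $t_1<\dots<t_j$, and condition successively. This gives $\E Z(\infty)^j\le j!\,C^j$, and the theorem follows.
\end{proof}

\section{Examples of random forces and sharpness}\label{sec:ex}

\begin{example}\label{ex}
Let $\varphi\ne0$ be a real Schwartz function on $\R^d$. Consider either
\begin{itemize}
\item $\sigma^k=\varphi*e_k$, for an orthonormal basis $(e_k)$ of $L^2(\R^d;\R^d)$, or
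\item $\sigma^k=\nabla\varphi*e_k$, for an orthonormal basis $(e_k)$ of $L^2(\R^d;\R)$.
\end{itemize}
Assumption \ref{ass:noise}(a) follows from Parseval's identity. In the second case, the left side of \eqref{ell} is a multiple of
\[
\int|\hat\varphi(\kappa)|^2\,\big|\kappa\cdot\big(\xi+(e^{i\kappa\cdot y}-1)\eta\big)\big|^2\,d\kappa,\qquad y=x'-x .
\]
This form is positive definite for $y\ne0$, as one sees by looking first at the imaginary part. Replace $\eta$ by $\eta/\ell(y)$. As $y\to0$ in a direction $\theta$, the form converges to the integral of $|\hat\varphi|^2\big((\kappa\cdot\xi)^2+(\kappa\cdot\theta)^2(\kappa\cdot\eta)^2\big)$. As $|y|\to\infty$, it converges to the integral of $|\hat\varphi|^2\big((\kappa\cdot(\xi-\eta))^2+(\kappa\cdot\eta)^2\big)$. Both limits are positive definite, so \eqref{ell} follows by compactness. The first case is treated in the same way.

The coefficients $b(x)\sigma^k(x)$ are also admissible, if the matrix $b$ has a bounded inverse and is bounded together with all its derivatives. To see this, apply \eqref{ell} to the vectors $b(x)^T\xi+(b(x')-b(x))^T\eta$ and $b(x')^T\eta$. Finally, one may add any further family of coefficients satisfying (a), including velocity-dependent ones.
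\end{example}

The rate in \eqref{enh} cannot be improved. Indeed, let $F$ have compact support. By Lemma \ref{lem:flow}(1), in the mean, half of the mass of $|U(t)F|^q$ lies in $\{|x|\le Ct^{3/2}\}$ for $t\ge1$. H\"older's inequality then gives a matching lower bound. We next show that the range in \eqref{disp} is optimal.

\begin{prop}\label{prop:sharp}
Let $\sigma^k=\varphi*e_k$ as in Example \ref{ex}. Let $t>0$, $m>0$ and $1\le q<p<\infty$. If $p\ge2q$ or $\frac1m\le\frac1q-\frac1p$, then \eqref{disp} fails for every constant $C$.
\end{prop}

\begin{proof}
We may take $q=1$ and $x_0=0$. Suppose that \eqref{disp} holds. Approximate $\delta_0\otimes g$ for $0\le g\in C_c$, and use Fatou's lemma, Sard's theorem and the area formula. This gives
\[
\E\Big(\int g^p|\det J|^{1-p}\,dv\Big)^{m/p}\le C\|g\|_p^m .
\]
If $p\ge2$, it follows that $|\det J|^{-1}$ is almost surely locally integrable. If $m\ge p'$, concentrating $g$ at a point gives $\sup_v\E|\det J(v)|^{-1}<\infty$, with the same consequence. The reciprocal of a $C^1$ function that changes sign is not locally integrable. It therefore suffices to show that $\det J$ changes sign with positive probability.

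By Lemma \ref{lem:flow}(3), $X(v)=tv+O(\la v\ra^{1/2})$. Hence $X$ has degree one on large balls, and almost surely $\det J>0$ somewhere.

On the other hand, $J_s=D_vX_s(0,0)$ solves
\[
\dot J_s=I+\mathbf W_sJ_s-\int_0^s\mathbf W_{s'}\dot J_{s'}\,ds',\qquad J_0=0,\qquad \mathbf W_s=\sum_k\int_0^sD\sigma^k(X_{s'})\,d\beta^k_{s'} .
\]
By L\'evy's theorem, $\mathbf W$ is a matrix Brownian motion. Its covariance $\delta_{ii'}\int\partial_j\varphi\,\partial_{j'}\varphi$ is non-degenerate. The matrix $J_t$ depends continuously on $\mathbf W$ in the supremum norm. For the path $\mathbf W_s=-\alpha^2s\operatorname{diag}(1,0,\dots,0)$ with $\alpha t=3\pi/2$, we find $\det J_t=-t^{d-1}/\alpha$. Since Wiener measure has full support, $\det J(0)<0$ with positive probability.
\end{proof}

\section{Chemotaxis in a random environment}\label{sec:chemo}

From now on $d=3$, and $U_\nu$ is the propagator for $\sigma_\nu^k$. By Brownian scaling, we have the identity in law
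\begin{equation}\label{scale}
(U_\nu(t)F)(x,v)=(U_1(\nu t)\tilde F)(\nu x,v),\qquad\tilde F(x,v)=F(x/\nu,v).
\end{equation}
In particular, the constants in Theorem \ref{thm:str} and Lemma \ref{lem:inh} do not depend on $\nu$. We write
\[
G=\int K(S)f'\,dv',\qquad \Lambda=\int K^*(S)\,dv'
\]
for the gain term and the tumbling rate.

\subsection{Local solutions and a continuation criterion}
Let $\|f\|_Y=\|\la z\ra^7f\|_\infty$. A mild solution on $[0,T^*)$ is a process that is almost surely bounded in $Y$ on compact subintervals and satisfies
\[
f(t)=U_\nu(t)f_0+\int_0^tU_\nu(t,s)(G-\Lambda f)(s)\,ds .
\]

\begin{lem}\label{lem:local}
There is a unique maximal mild solution. It is adapted, and
\begin{equation}\label{duh}
0\le f(t)\le U_\nu(t)f_0+\int_0^tU_\nu(t,s)G(s)\,ds .
\end{equation}
Almost surely on $\{T^*<\infty\}$, we have $\int_0^{T^*}\|S\|^2_{W^{1,6}}\,dt=\infty$.
\end{lem}

\begin{proof}
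\textbf{Step 1:} \emph{Local solutions.} By Lemma \ref{lem:flow}(3), $\la\Phi_{s,t}(z)\ra\le\Gamma(t)^2\la z\ra$. Thus $U_\nu(t,s)$ is bounded on $Y$, with norm at most $\Gamma(t)^{14}$. The Bessel kernel and its gradient belong to $L^{4/3}$, so
\begin{equation}\label{bessel}
\|S\|_{W^{1,\infty}}\le C\|\rho\|_4\le C\|f\|_Y .
\end{equation}
By Assumption \ref{ass:K}, the map $f\mapsto G-\Lambda f$ is locally Lipschitz on $Y$, and $\|G-\Lambda f\|_Y\le C\|S\|_{W^{1,\infty}}\|f\|_Y$.

Picard iteration, path by path, gives a unique maximal solution. The iteration is causal, so the solution is adapted. Gronwall's inequality bounds $\|f(t)\|_Y$ in terms of $\Gamma(t)$ and $\int_0^t\|S\|_{W^{1,\infty}}$. Hence this integral diverges at $T^*$ if $T^*<\infty$, and $T^*$ is a stopping time.

For fixed $S$ the equation is linear. Solving it along characteristics, with $\Lambda$ in an integrating factor, shows that $f\ge0$. This implies \eqref{duh}.

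\textbf{Step 2:} \emph{Continuation.} Put $h=\la z\ra^2f$ and $\|h\|_{\mathcal X}=\|h\|_{L^4_xL^{12/5}_v}$. Since $\la v\ra^{-2}\in L^{12/7}(\R^3)$, we have $\|\rho\|_4\le C\|h\|_{\mathcal X}$. H\"older's inequality on $\cV\times\cV$, and Young's inequality in $v$ elsewhere, give
\[
\|\la z\ra^2G\|_{L^{12/5}_xL^4_v}\le C\|S\|_{W^{1,6}}\|h\|_{\mathcal X}.
\]
Fix $n,L\in\mathbb N$ and $\epsilon>0$. For $j\ge0$, let $\tau_j$ be the minimum of $n$ and the first time at which one of the following holds:
\[
\Gamma(t)>n,\qquad\int_0^t\|S\|_{W^{1,\infty}}\ge L,\qquad\int_0^t\|S\|_{W^{1,6}}^2\ge j\epsilon .
\]
By Step 1, $b_j=\E\int_0^{\tau_j}\|h\|_{\mathcal X}^4$ is finite, and $b_0=0$. For $t<\tau_j$, \eqref{duh} gives
\[
h(t)\le n^4\big(U_\nu(t)h(0)+\mathcal I(\la z\ra^2G)(t)\big).
\]
Apply Theorem \ref{thm:str} with $(r,p,q,a)=(4,4,\frac{12}5,3)$, and Lemma \ref{lem:inh} with the same $r,p,q$ and $r_1=\frac43$. Splitting the source at $\tau_j$ and using H\"older's inequality in time, we obtain
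\[
b_{j+1}\le C_n\big(\|h(0)\|_3^4+(j\epsilon)^2b_j+\epsilon^2b_{j+1}\big).
\]
Choose $\epsilon=\epsilon(n)$ with $C_n\epsilon^2\le\frac12$. By induction, each $b_j$ is bounded uniformly in $L$.

Let $L\to\infty$. Suppose that $T^*<\infty$ and $\int_0^{T^*}\|S\|_{W^{1,6}}^2<\infty$. For large $n$ and $j$, the stopping times $\tau_j$ then increase to $T^*$. Almost surely on this event, $\int_0^{T^*}\|h\|_{\mathcal X}^4<\infty$. By \eqref{bessel}, $\int_0^{T^*}\|S\|_{W^{1,\infty}}<\infty$, which contradicts Step 1.
\end{proof}

\subsection{A-priori estimates for the density}
The velocities spread over all of $\R^3$, so $\rho$ is not controlled by the $L^p_xL^q_v$ norms with $q>1$. We use instead
\[
[f]=[f]_1+[f]_2,\qquad [f]_1=\sum_Q\|f\1_Q\|_{L^2_xL^1_v},\qquad [f]_2=\|f\1_\cV\|_{L^2_xL^{6/5}_v}.
\]

\begin{prop}\label{prop:dens}
Let $\mathcal N_\nu(F)=\E\big(\int_0^\infty[U_\nu(t)F]^2dt\big)^{1/2}$. Then $\mathcal N_\nu(F)\le C\|F\|_*$ for all $\nu>0$. If $\|F\|_*<\infty$, then $\mathcal N_\nu(F)\to0$ as $\nu\to\infty$.
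\end{prop}

\begin{proof}
By the triangle inequality and density, we may assume that $F\ge0$ is bounded, with bounded support contained in $\R^3\times Q_0$ for a single cube $Q_0$. We use Theorem \ref{thm:str} for the two tuples
\[
(r,p,q,a)=(2,2,\tfrac65,\tfrac32)\quad\text{and}\quad(\tfrac83,2,\tfrac43,\tfrac85).
\]
The main task is to prove, for $\nu=1$ and for both tuples, that
\begin{equation}\label{dens}
\E\int_0^\infty[U(t)F]_1^2\,dt\le C\|F\|_a^2 .
\end{equation}
Let $I_1=[0,1]$, and let $I_T=[T/2,T]$ for $T=2,4,8,\dots$

\textbf{Step 1:} \emph{Fast cells.} Fix $T$ and put $F_n=F\1_{n\le\cR_T<n+1}$. For $t\le T$, the function $U(t)F_n$ meets at most $C(n+1)^3T^{3/2}$ cubes. Hence
\[
[U(t)F_n]_1\le C(n+1)^3T^{3/2}\|U(t)F_n\|_{L^2_xL^q_v}.
\]
Take a tuple $(r_0,p_0,q_0,a)$ as in Theorem \ref{thm:str}, with $r_0$ slightly smaller than $r$, and let $\theta=r_0/r$. H\"older's inequality and the conservation of the $L^a$ norm give
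\[
\|UF_n\|_{L^r_tL^2_xL^q_v}\le\|UF\|^\theta_{L^{r_0}_tL^{p_0}_xL^{q_0}_v}\|F_n\|_a^{1-\theta}.
\]
We have $\|F_n\|_a\le\|F\|_a$, and $\E\|F_n\|_a^a\le Ce^{-cn^2}\|F\|_a^a$ by Lemma \ref{lem:flow}(1). Together with Theorem \ref{thm:str}, this yields
\[
\big\|[UF_n]_1\big\|_{L^2(\Omega\times I_T)}\le CT^2e^{-cn^2}\|F\|_a .
\]
Summing over all $n$ settles $I_1$. For $T\ge2$, put $R=\lceil T^{1/200}\rceil$. The terms with $n\ge R$ contribute at most $CT^{-1}\|F\|_a$, which is summable over $T$.

\textbf{Step 2:} \emph{The remaining cells.} For $t\in I_T$, let $f^\flat=U(t)(F\1_{\cR_T<R})$. By Cauchy--Schwarz over the cubes,
\[
[f^\flat]_1^2\le CR^3T^{3/2}\int_{|v-v'|\le2}f^\flat(x,v)f^\flat(x,v')\,dx\,dv\,dv' .
\]
Let $\delta=T^{-3}$. By Young's inequality, the part of the integral with $|v-v'|\le\delta$ is at most $C\delta\|U(t)F\|^2_{L^2_xL^q_v}$. By Theorem \ref{thm:str} and H\"older's inequality in time, it contributes at most $CR^3T^{-5/4}\|F\|_a^2$ to \eqref{dens}.

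In the part with $\delta<|v-v'|\le2$, evaluate the second factor at $x'$ and average over $|x'-x|\le\epsilon$. Then change variables by $\Phi_t$ in both factors and let $\epsilon\to0$. Only pairs with initial separation $|u|\le2$ and $|y|\le CRT^{3/2}$ contribute. Moreover,
\[
t^6\int_{\delta<|u|\le2}a_t(0,u)\,du\le C\big(1+\fe(t)\log T\big)\le C .
\]
By \eqref{two} and Fatou's lemma, the expectation of this part is at most
\[
\iint F(z)F(z')\,\kappa(z'-z)\,dz\,dz',\qquad \kappa(\zeta)=CR^6a_t(\zeta)\1_{|u|\le2,\ |y|\le CRT^{3/2}} .
\]
Young's inequality bounds this by $\|\kappa\|_b\|F\|_a^2$, where $b=a'/2\in\{\frac32,\frac43\}$. Since $b<2$, the function $\ell^{-3}$ lies in $L^b_{\rm loc}(\R^6)$. Therefore
\[
\|\kappa\|_b\le CR^9T^{-6+9/(2b)}\le CR^9T^{-21/8}.
\]
Multiplying by $R^3T^{3/2}$ and by the length of $I_T$, we get the contribution $CR^{12}T^{-1/8}\|F\|_a^2$. This is summable over dyadic $T$, and \eqref{dens} follows.

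\textbf{Step 3:} \emph{Dependence on $\nu$.} By \eqref{scale} and \eqref{dens},
\[
\big\|[U_\nu F]_1\big\|_{L^2_{\omega,t}}\le C\nu^{-2+3/a}\|F\|_a .
\]
The exponent of $\nu$ is $0$ for $a=\frac32$ and $-\frac18$ for $a=\frac85$. This proves both assertions for $[\,\cdot\,]_1$.

For $[\,\cdot\,]_2$, the uniform bound is Theorem \ref{thm:str} with the first tuple. Since $\cV$ is bounded, the second tuple gives
\[
\E\int_0^\epsilon[U_\nu F]_2^2\,dt\le C_F\,\epsilon^{1/4}
\]
uniformly in $\nu$. For $t\ge1/\nu$, \eqref{enh} and \eqref{scale} give $\E[U_\nu(t)F]_2^2\le C_F\nu^{-1}t^{-3}$. Let first $\nu\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Lemma \ref{lem:local} gives the maximal solution. By Sobolev's embedding,
\[
\|S\|_{W^{1,6}}\le C\|\rho\|_2\le C[f].
\]
By H\"older's inequality, the part of $G$ coming from $\cV\times\cV$ has $L^{3/2}_xL^6_v$ norm at most $C\|S\|_{W^{1,6}}[f]_2$, and it meets only finitely many cubes. On a cube $Q$, the remaining part of $G$ is at most
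\[
C(|S|+|\nabla S|)(x)\sum_{Q'}\int_{Q'}f\,dv',
\]
where $Q'$ runs over the cubes within distance $R_0$ of $Q$. Hence
\begin{equation}\label{gain}
\|G\|_*\le C\|S\|_{W^{1,6}}[f]\le C[f]^2 .
\end{equation}

Let $Z(t)=(\int_0^t[f]^2)^{1/2}$ and $\tau=T^*\wedge\inf\{t:Z(t)\ge\delta\}$. Apply Minkowski's inequality to \eqref{duh}. Since $\1_{s<\tau}G(s)$ is $\mathcal F_s$-measurable, Proposition \ref{prop:dens} applies to it conditionally. With \eqref{gain} we obtain
\[
\E Z(\tau)\le\mathcal N_\nu(f_0)+C\,\E\int_0^\tau\|G(s)\|_*\,ds\le\mathcal N_\nu(f_0)+C\delta\,\E Z(\tau).
\]
Fix $\delta$ with $C\delta\le\frac12$. This choice depends neither on $\nu$ nor on $f_0$. Markov's inequality gives
\begin{equation}\label{prob}
\P(Z(\tau)=\delta)\le2\delta^{-1}\mathcal N_\nu(f_0).
\end{equation}

On the complementary event we have $\tau=T^*$ and $Z(T^*)<\delta$. Lemma \ref{lem:local} then shows that $T^*=\infty$ almost surely, and \eqref{gain} gives $\int_0^\infty\|G\|_{3/2}\,dt<\infty$. In the identity
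\[
U_\nu(t)^{-1}f(t)=f_0+\int_0^tU_\nu(s)^{-1}G\,ds-\int_0^tU_\nu(s)^{-1}(\Lambda f)\,ds
\]
the first integral therefore converges in $L^{3/2}$. The second integral is nondecreasing in $t$. Since $f\ge0$, it is dominated by $f_0$ plus the limit of the first, so it converges in $L^{3/2}$ as well. As $U_\nu(t)$ is an isometry of $L^{3/2}$, the solution scatters.

Thus $\P(\Omega_\nu)\ge1-2\delta^{-1}\mathcal N_\nu(f_0)$ by \eqref{prob}. Both assertions now follow from Proposition \ref{prop:dens}.
\end{proof}

\end{document}
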